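\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vol}{\operatorname{vol}}

\title{Edge-colouring complete hypergraphs from random lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that every edge of a hypergraph $H$ independently receives a uniformly random list of $k$ colours out of $m$. We prove that if $H$ is the complete $r$-uniform hypergraph on $n$ vertices, $m$ is at least its chromatic index, and $k \geq r^{Cr} \log n$ for an absolute constant $C$, then a.a.s.\ the edges of $H$ can be properly coloured from their lists. In particular, for every fixed $r$, the threshold list size for Baranyai's factorization theorem is $\Theta(\log n)$. The same holds for the complete $r$-partite hypergraph. This extends to all uniformities the theorems of Keevash and of Jain and Pham on $1$-factorizations of complete graphs and on Latin squares. We also prove that random lists of logarithmic size suffice to decompose a complete graph of odd order into Hamilton cycles.
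\end{abstract}

\section{Introduction}

Let $H = (V,E)$ be an $r$-uniform hypergraph. An edge-colouring of $H$ is \emph{proper} if intersecting edges receive different colours, and the least number of colours in such a colouring is the \emph{chromatic index} $\chi'(H)$. A proper edge-colouring in which every colour class is a perfect matching is a \emph{$1$-factorization}. We write $K_n^{(r)}$ for the complete $r$-uniform hypergraph on $n$ vertices, and $K_{n*r}^{(r)}$ for the complete $r$-partite $r$-uniform hypergraph with parts of size $n$. A classical theorem of Baranyai~\cite{Baranyai} states that
$$
\chi'\big(K_n^{(r)}\big) = \left\lceil \binom{n}{r} \Big/ \lfloor n/r \rfloor \right\rceil ,
$$
so that $K_n^{(r)}$ has a $1$-factorization whenever $r$ divides $n$. The cosets of the diagonal of $\mathbb{Z}_n^r$ form a $1$-factorization of $K_{n*r}^{(r)}$, whose chromatic index is therefore $n^{r-1}$.

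We ask whether such optimal colourings survive when each edge may use only a few randomly chosen colours. In a \emph{random $(k,m)$-list-assignment}, the edges $f \in E$ receive independent, uniformly random $k$-subsets $L(f)$ of $[m] = \{1, \ldots, m\}$. We call $H = H(n)$ \emph{a.a.s.\ $(k,m)$-edge-colourable} if, with probability tending to $1$ as $n \to \infty$, it has a proper edge-colouring $c$ with $c(f) \in L(f)$ for every $f \in E$.

Random lists were introduced, for vertex colourings of graphs, by Krivelevich and Nachmias~\cite{KN}. They underlie the palette sparsification theorem of Assadi, Chen and Khanna~\cite{ACK} (see also~\cite{KK}), and have lately been studied for vertex colourings of hypergraphs~\cite{Casselgren, CPSS}. Turning to edge-colourings, Casselgren and H\"aggkvist~\cite{CH} conjectured that lists of size $O(\log n)$ suffice for a $1$-factorization of $K_{n,n}$, that is, for a Latin square. Kang, Kelly, K\"uhn, Methuku and Osthus~\cite{KKKMO} made the corresponding conjecture for complete graphs. After the bound $n^{o(1)}$ of Sah, Sawhney and Simkin~\cite{SSS} for Latin squares, and the bound $O(\log^2 n)$ of~\cite{KKKMO} for both problems, the two conjectures were proved by Keevash and, independently, by Jain and Pham.

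\begin{theorem}[\cite{JP, Keevash}] \label{th:graphs}
There is a constant $C$ such that, if $C \log n \leq k \leq n$, then $K_{n,n}$ is a.a.s.\ $(k,n)$-edge-colourable and $K_{2n}$ is a.a.s.\ $(k,2n-1)$-edge-colourable.
\end{theorem}

This settles the case $r = 2$ of the following problem.

\begin{problem} \label{prob:main}
Let $H$ be $K_n^{(r)}$ or $K_{n*r}^{(r)}$, where $r$ is fixed. What is the order of magnitude of the least $k$ for which $H$ is a.a.s.\ $(k, \chi'(H))$-edge-colourable?
\end{problem}

For $r \geq 3$, finding even one colour class is difficult. The edges whose lists contain a given colour form a binomial random hypergraph, and determining when it has a perfect matching is Shamir's problem, solved by Johansson, Kahn and Vu~\cite{JKV}. Ferber and Vu~\cite{FV} showed that random hypergraphs of polylogarithmic degree can be almost decomposed into perfect matchings. In another direction, Cheng, Glock and Lane~\cite{CGL} recently obtained a minimum degree version of Baranyai's theorem. We are not aware of an earlier non-trivial upper bound in Problem~\ref{prob:main} for any $r \geq 3$.

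Our first result solves the problem for every $r$. It requires no divisibility assumption, and it allows $r$ to grow with $n$.

\begin{thm} \label{th:lists}
There is an absolute constant $C$ for which the following holds. Let $2 \leq r = r(n) < n$ and let $H$ be $K_n^{(r)}$ or $K_{n*r}^{(r)}$. If $m \geq \chi'(H)$ and $r^{Cr} \log n \leq k \leq m$, then $H$ is a.a.s.\ $(k,m)$-edge-colourable.
\end{thm}

\begin{remark} \label{rem:log}
For fixed $r$ and $m = q := \chi'(H)$, Theorem~\ref{th:lists} is tight up to the constant factor. To see this, let $D$ be the degree of $H$ and let $k = O(\log n)$. Call a pair $(v,j) \in V \times [q]$ \emph{blocked} if $j$ is on the list of no edge containing $v$. This has probability $\beta = (1 - k/q)^D \geq (1-o(1)) e^{-k}$. Two pairs with different colours are both blocked with probability at most $\beta^2$. For two pairs with the same colour the probability is at most $(1+o(1)) \beta^2$, since two vertices lie in at most $rD/n$ common edges. By Chebyshev's inequality, a.a.s.\ there are $(1+o(1)) |V| q \beta$ blocked pairs, provided this quantity tends to infinity.

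A proper colouring uses $D$ colours at each vertex, so it allows at most $|V|(q-D) \leq 2rq$ blocked pairs. Hence $k \geq (1-o(1)) \log n$ is necessary. If $H$ has a $1$-factorization, then $q = D$ and no pair may be blocked, so $k \geq (1-o(1)) r \log n$ is necessary. We do not determine the optimal constant.
\end{remark}

\begin{remark} \label{rem:exp}
The dependence on $r$ must be at least exponential. Let $H = K_n^{(r)}$, where $r = o(\sqrt{n})$ divides $n$, and let $m = D = \binom{n-1}{r-1}$. The expected number of perfect matchings in which every edge has colour $1$ on its list is
$$
\frac{n!}{(n/r)! \, (r!)^{n/r}} \left(\frac{k}{D}\right)^{n/r} = O(\sqrt{r}) \left( (1+o(1)) \frac{k}{e^{r-1}} \right)^{n/r}.
$$
Thus $k \geq (1-o(1)) e^{r-1}$ is necessary. We do not know whether $r^{Cr}$ can be replaced by $C^r$ in Theorem~\ref{th:lists}.
\end{remark}

A random edge-colouring $c$ is \emph{$\kappa$-spread} if $\PP(c(f_1) = j_1, \ldots, c(f_t) = j_t) \leq \kappa^t$ for all $t$, all distinct edges $f_1, \ldots, f_t$ and all colours $j_1, \ldots, j_t$. As in the earlier work on graphs, the theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP} reduces our task to constructing a spread colouring. This is our second result.

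\begin{thm} \label{th:spread}
There is an absolute constant $C_0$ for which the following holds. Let $2 \leq r < n$, let $H$ be $K_n^{(r)}$ or $K_{n*r}^{(r)}$, and let $q = \chi'(H)$. Then $H$ has a random proper edge-colouring with $q$ colours which is $(r^{C_0 r}/q)$-spread.
\end{thm}

\begin{remark} \label{rem:method}
The proofs in~\cite{JP, KKKMO, Keevash} divide a regular bipartite graph into sparse regular subgraphs and finish with K\H{o}nig's theorem. For $r \geq 3$, a regular subhypergraph need not have a perfect matching, and making a subhypergraph regular is not a flow problem. We therefore divide the vertex set instead. We decide the positions of the edges of each colour gradually, halving one block of vertices at a time, and finish with Baranyai's own argument once the blocks are small. This is a random version of the amalgamation method (see~\cite{Hilton}).

Three ingredients of our analysis are due to Jain and Pham~\cite{JP}: conditioning by means of the Local Lemma, deducing expansion from the spread already achieved, and confining corrections to a small random reserve. The use of the Local Lemma over connected sets to thin out an expander goes back to Frieze and Molloy~\cite{FM}.
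\end{remark}

The same construction applies to Walecki's theorem on Hamilton decompositions. Here too the order $\log n$ is necessary, by the argument of Remark~\ref{rem:log}.

\begin{thm} \label{th:hamilton}
There is a constant $C$ such that, if $n$ is even and $C \log n \leq k \leq n/2$, then a.a.s.\ the edges of $K_{n+1}$ can be coloured from a random $(k, n/2)$-list-assignment so that every colour class is a Hamilton cycle.
\end{thm}

Theorems~\ref{th:lists} and~\ref{th:spread} are proved in Section~\ref{sec:main}, and Theorem~\ref{th:hamilton} in Section~\ref{sec:hamilton}. All logarithms are natural, and $(y)_t = y(y-1) \cdots (y-t+1)$. We fix a large absolute integer constant $A$ and put $s_0 = r^A$. Whenever $s \geq s_0$ we have $s \geq 2^A$ and $r \leq s^{1/A}$; these two facts justify the routine estimates involving $s$ below.

\section{Proofs of the main theorems} \label{sec:main}

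We begin with three known tools. The first passes from spread colourings to random lists.

\begin{theorem}[\cite{FKNP}] \label{th:FKNP}
There is an absolute constant $K$ with the following property. Let $c : E \to [m]$ be a random $(\gamma/m)$-spread colouring, where $\gamma \geq 1$, and let $K \gamma \log |E| \leq k \leq m$. Then, with probability tending to $1$ as $|E| \to \infty$, some colouring in the support of $c$ respects a random $(k,m)$-list-assignment.
\end{theorem}

The result is usually stated for lists containing each colour independently with probability $p \geq K' (\gamma/m) \log |E|$. To obtain the form above, take $p = k/(2m)$. With probability at least $1 - |E| e^{-k/6}$ all these lists have size at most $k$, and they can then be padded at random.

The second tool controls the distribution produced by the Local Lemma.

\begin{lemma} \label{lem:LLL}
Let $\mathcal{B}$ be a finite family of events, each $B \in \mathcal{B}$ being determined by a non-empty subset $S(B)$ of a family of independent random variables. Let $0 < \varepsilon \leq 1/2$, and suppose that every variable $\xi$ satisfies
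$$
\sum_{B \,:\, \xi \in S(B)} \PP(B) \, e^{2 \varepsilon |S(B)|} \leq \varepsilon .
$$
Then with positive probability no event of $\mathcal{B}$ occurs. Conditioning on this multiplies the probability of any event determined by $t$ variables by at most $e^{2 \varepsilon t}$.
\end{lemma}

\begin{proof}
Put $y_B = \PP(B) e^{2 \varepsilon |S(B)|} \leq 1/2$. Since $1 - y_B \geq e^{-2 y_B}$, the product of $1 - y_B$ over the events involving at least one of $t$ given variables is at least $e^{-2 \varepsilon t}$. Hence the numbers $y_B$ satisfy the hypothesis of the asymmetric Local Lemma. By~\cite[Theorem 2.1]{HSS}, the conditioning multiplies the probability of an event by at most $\prod (1-y_B)^{-1}$, taken over the events $B$ sharing a variable with it.
\end{proof}

The third is a standard form of the max-flow min-cut theorem.

\begin{lemma} \label{lem:flow}
Let $b$ be an integer-valued function with sum zero on the nodes of a directed multigraph. Suppose that at least $b(Z) := \sum_{y \in Z} b(y)$ arcs leave every set $Z$ of nodes. Then there is a set of arcs in which the out-degree minus the in-degree of every node $y$ is $b(y)$.
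\end{lemma}

We next set up some terminology. Let $H = (V,E)$ be $K_n^{(r)}$ or $K_{n*r}^{(r)}$, where $n \geq s_0$, and let $D = r|E|/|V| \geq n-1$ be its degree. A \emph{cover} is a sequence $V_1, \ldots, V_q$ of subsets of $V$ such that every vertex lies in exactly $D$ of them, every $|V_j|$ is divisible by $r$, and $|V \setminus V_j| \leq 2r$ for every $j$. In the partite case we require $V_j = V$ for every $j$. Fix a cover, and for each $j \in [q]$ create $|V_j|/r$ \emph{tokens} of colour $j$. There are $|E|$ tokens in all, and at most $|E|/D$ of each colour. Each token will eventually become an edge.

Let $\cP_0$ be $\{V\}$ if $H = K_n^{(r)}$, and the partition of $V$ into its $r$ parts otherwise. Let $\cP$ be a partition refining $\cP_0$; its members are called \emph{blocks}. A \emph{$\cP$-pattern} is a sequence $p = (B_1, \ldots, B_r)$ of blocks, and its \emph{type} is the multiset of its entries. The type of a set of vertices is the multiset of the blocks of its elements, and $E_\tau$ denotes the set of edges of type $\tau$. Note that whether an $r$-set is an edge depends only on its type. We write $\pi(p)$ for the probability that a uniformly random edge, in a uniformly random order $(v_1, \ldots, v_r)$, satisfies $v_i \in B_i$ for every $i$.

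\begin{definition}
A \emph{$\cP$-sketch} $\omega$ assigns a $\cP$-pattern $\omega(x)$ to every token $x$ so that, for every type $\tau$, exactly $|E_\tau|$ tokens have type $\tau$. A \emph{slot} is a pair $(x,i)$, where $x$ is a token and $i \in [r]$. It has the colour of $x$, and it \emph{lies in} the $i$th entry of $\omega(x)$. The sketch is \emph{balanced} if, for every colour $j$ and every block $B$, exactly $|V_j \cap B|$ slots of colour $j$ lie in $B$. A sketch for a finer partition \emph{refines} $\omega$ if it places every slot in a subset of its block under $\omega$.
\end{definition}

The following lemma is Baranyai's argument~\cite{Baranyai} in this language.

\begin{lemma} \label{lem:complete}
For every balanced $\cP$-sketch there is a type-preserving bijection from the tokens to $E$ under which tokens of the same colour become disjoint edges.
\end{lemma}

\begin{proof}
Call a sketch \emph{feasible} if every block $B$ holds at most $|B|$ slots of each colour. Balanced sketches are feasible, and a feasible sketch for the partition into singletons is a proper edge-colouring. It therefore suffices to show that a feasible sketch has a feasible refinement when one vertex $v$ is split off a block $B$.

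Form a bipartite multigraph in which each slot lying in $B$ joins its colour to the type of its token, and give each such slot weight $1/|B|$. The total weight at a colour is at most $1$. At a type $\tau$ containing $B$ with multiplicity $a$ it is $a|E_\tau|/|B|$, which by symmetry is the number of edges of $E_\tau$ containing $v$. By total unimodularity, the weights can be rounded to $0$ or $1$ so that each total is rounded to its floor or ceiling. Move the slots of weight $1$ to $\{v\}$ and the other slots in $B$ to $B \setminus \{v\}$.

At most one slot of each colour, and hence of each token, moves to $\{v\}$, so every new type has the correct number of tokens. A colour with $|B|$ slots in $B$ has exactly one of them moved to $\{v\}$. Thus the new sketch is feasible.
\end{proof}

Our aim is to construct a random balanced sketch with small blocks, in which the tokens behave almost like independent random edges. The construction may fail, so we allow a random sketch $\omega$ to be defined only on some event $\cS$. We call it \emph{diffuse on $\cS$} if, for every set $T$ of tokens and all patterns $(p_x)_{x \in T}$,
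$$
\PP\big(\cS \text{ holds and } \omega(x) = p_x \text{ for all } x \in T \big) \leq \prod_{x \in T} 1.01 \, \pi(p_x).
$$

\begin{claim} \label{cl:tail}
Let $\omega$ be diffuse on $\cS$, let $\varphi$ map the patterns to $[0,1]$, and let $T$ be a set of tokens. If $\mu \geq 1.01 |T| \sum_p \pi(p) \varphi(p)$ and $\lambda \geq 1$, then for every $y$,
$$
\PP\Big(\cS \text{ holds and } \sum_{x \in T} \varphi(\omega(x)) \geq y \Big) \leq \exp\big( (\lambda - 1) \mu - y \log \lambda \big).
$$
\end{claim}

\begin{proof}
By convexity, $\lambda^{\varphi} \leq 1 + (\lambda-1) \varphi$. Expanding the product and applying diffuseness to each term gives
$$
\mathbb{E}\Big[ \mathbf{1}_{\cS} \prod_{x \in T} \big(1 + (\lambda-1) \varphi(\omega(x))\big) \Big] \leq \Big(1 + 1.01 (\lambda-1) \sum_p \pi(p) \varphi(p) \Big)^{|T|} \leq e^{(\lambda-1)\mu}.
$$
The claim follows by Markov's inequality.
\end{proof}

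The next three lemmas describe one round of the construction. Let $U$ be a largest block of $\cP$, suppose that $s := |U| \geq s_0$, and put $\rho = s^{-1/4}$. Let $\cP'$ be obtained by splitting $U$ into sets $U_1$ and $U_2$ of sizes $\lfloor s/2 \rfloor$ and $\lceil s/2 \rceil$. For a $\cP'$-pattern $p$, let $a(p)$ be the number of its entries equal to $U_1$ or $U_2$, and let $\bar p$ be the $\cP$-pattern obtained by replacing these entries with $U$.

The \emph{excess} $b(j)$ of colour $j$ in a $\cP'$-sketch is the number of its slots in $U_1$ minus $|V_j \cap U_1|$. The excesses sum to zero, because the total number of slots in $U_1$ is $\sum_{f \in E} |f \cap U_1| = D|U_1|$. A $\cP'$-sketch is \emph{nearly balanced} if it refines a balanced $\cP$-sketch and $|b(j)| \leq s^{2/3}$ for every $j$.

\begin{lemma} \label{lem:refine}
Every balanced $\cP$-sketch $\omega$ has a random nearly balanced refinement $\omega'$ such that, for every set $T$ of tokens and all $\cP'$-patterns $p_x$ with $\bar p_x = \omega(x)$,
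$$
\PP\big(\omega'(x) = p_x \text{ for all } x \in T\big) \leq \prod_{x \in T} e^{2 \rho a(p_x)} \frac{\pi(p_x)}{\pi(\bar p_x)} .
$$
\end{lemma}

\begin{proof}
Perform the following experiment $\xi_\tau$ independently for every $\cP$-type $\tau$ which contains $U$ and has $E_\tau \neq \emptyset$. Match the tokens of type $\tau$ with $E_\tau$ uniformly at random. Order the edge of each token $x$ uniformly at random among the orders consistent with $\omega(x)$, and let $\omega'(x)$ be the resulting $\cP'$-pattern. Tokens with no slot in $U$ keep their patterns. This yields a $\cP'$-sketch refining $\omega$.

Fix such a type $\tau$, let $a$ be the multiplicity of $U$ in it, and put $N = |E_\tau|$. Then $s \leq \binom{s}{a} \leq N \leq s^r$. If the edges were drawn from $E_\tau$ with replacement, then the patterns would be independent, and $x$ would receive $p_x$ with probability $\pi(p_x)/\pi(\bar p_x)$. We claim that drawing without replacement multiplies the probability of $t$ prescribed patterns by at most $e^{\rho t}$.

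If $t \leq \sqrt{N}$, the factor is at most $N^t/(N)_t \leq (1 - N^{-1/2})^{-t} \leq e^{\rho t}$. Suppose that $t > \sqrt{N}$, and record for each of the $N$ tokens the value $|f \cap U_1| \in \{0, \ldots, a\}$ of its edge $f$. Given these values, the patterns have the same distribution in both models. The values drawn without replacement are distributed as the values drawn with replacement, conditioned on each value occurring exactly its expected number of times. An integral mean vector of a multinomial distribution is a mode, and there are at most $(N+1)^r$ possible vectors of counts. So the factor is at most
$$
(N+1)^r \leq \exp\big(t r N^{-1/2} \log (N+1)\big) \leq e^{\rho t},
$$
as claimed.

Let $B_j$ be the event that $|b(j)| > s^{2/3}$. Each slot in $U$ moves to $U_1$ with probability $|U_1|/s$, and $|U \setminus V_j| \leq 2r$, so $|\mathbb{E} \, b(j)| \leq 2r$. At most $s$ tokens of colour $j$ have a slot in $U$, and each of them puts between $0$ and $r$ slots in $U_1$. By~\cite[Theorem 4]{Hoeffding}, the exponential moments of the contribution of each type are at most those for sampling with replacement. Since different types are independent, Hoeffding's bound gives
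$$
\PP(B_j) \leq 2 \exp\big(- s^{1/3}/(2r^2)\big) \leq e^{-2} s^{-r-1}.
$$
Each $B_j$ is determined by at most $s$ of the variables $\xi_\tau$, and each variable is involved in at most $s^r$ of these events. Hence Lemma~\ref{lem:LLL} applies with $\varepsilon = 1/s$. Conditioning on no $B_j$ occurring costs a further factor of at most $e^{2/s} \leq e^{\rho}$ for each $x \in T$ with $a(p_x) \geq 1$.
\end{proof}

We will remove the excesses by a flow. Given a nearly balanced $\cP'$-sketch $\omega'$, define a bipartite directed multigraph $\Gamma$ as follows. Its nodes are the colours and the \emph{links}, where a link is the $\cP'$-type of a set $f \setminus \{u\}$ with $f \in E$ and $u \in f \cap U$. Each slot $(x,i)$ lying in $U_1$ or $U_2$ gives an arc between the colour of $x$ and the link formed by the other $r-1$ entries of $\omega'(x)$. The arc points towards the link if the slot lies in $U_1$, and towards the colour otherwise.

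Let $d(y)$ be the total degree of a node $y$. A colour $j$ has $d(j) = |V_j \cap U|$, and its in-degree and out-degree differ by at most $2s^{2/3} + 2r + 1$. Now let $\nu$ be a link containing $U_1$ and $U_2$ with multiplicities $a_1$ and $a_2$, and let $N_\nu$ be the number of $(r-1)$-sets of type $\nu$, so that $1 \leq N_\nu \leq s^{r-1}$. Since $\omega'$ is a sketch, the in-degree of $\nu$ is the number of pairs $(f,u)$ with $f \in E$, $u \in f \cap U_1$ and $f \setminus \{u\}$ of type $\nu$. This equals $N_\nu (|U_1| - a_1)$. Similarly, its out-degree is $N_\nu(|U_2| - a_2)$. Consequently, \emph{the nodes of $\Gamma$ and their total degrees do not depend on $\omega'$}, and every node $y$ satisfies
\begin{equation} \label{eq:degrees}
s/2 \leq d(y) \leq s^r \qquad \text{and} \qquad |d^+(y) - d^-(y)| \leq d(y)/20.
\end{equation}

The number of arcs is $W := sD$. For a set $Z$ of nodes, put $\vol(Z) = \sum_{y \in Z} d(y)$; the set of all nodes has volume $2W$. We call $\omega'$ \emph{expanding} if, for every $Z$ with $\vol(Z) \leq W$, at least $\vol(Z)/10$ arcs have exactly one end in $Z$.

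\begin{lemma} \label{lem:expand}
Let $\omega'$ be a random nearly balanced $\cP'$-sketch which is diffuse on $\cS$. Then the probability that $\cS$ holds and $\omega'$ is not expanding is at most $n^{-3}$.
\end{lemma}

\begin{proof}
Fix a non-empty set $Z$, consisting of a set $X$ of colours and a set $Y$ of links, with $z := \vol(Z) \leq W$. Put $\theta = z/W$. If $Z$ violates the definition, then it spans at least $0.45 z$ arcs.

For a pattern $p$, let $r \varphi(p)$ be the number of its entries which equal $U_1$ or $U_2$ and whose deletion leaves a link in $Y$. Let $T$ be the set of tokens with colours in $X$. Then $Z$ spans exactly $r \sum_{x \in T} \varphi(\omega'(x))$ arcs. Our description of the degrees of the links shows that $\sum_p \pi(p) \varphi(p) = \vol(Y)/(r|E|)$. Moreover, $|T| \leq |X| |E|/D$ and $|X| \leq \vol(X)/(s-2r) \leq 1.01 \vol(X)/s$. Therefore
$$
1.01 |T| \sum_p \pi(p) \varphi(p) \leq \frac{1.03 \vol(X) \vol(Y)}{r W} \leq \frac{0.27 \, \theta z}{r}.
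$$
Apply Claim~\ref{cl:tail} with $\lambda = 1.5/\theta$. Since $1 - \theta \leq \log(1/\theta)$ and $0.45 \log 1.5 > 0.18$, the probability that $\cS$ holds and $Z$ violates the definition is at most
$$
\exp\left( \frac{z}{r} \Big( 0.27 (1.5 - \theta) - 0.45 \log \frac{1.5}{\theta} \Big) \right) \leq \exp\left( - \frac{z}{25 r} \log \frac{eW}{z} \right).
$$

Let $i = |Z|$. By~\eqref{eq:degrees} we have $si/2 \leq z \leq W$, and so $i \leq 2D$. The function $z \log (eW/z)$ increases on $(0,W]$, so the last bound is at most $(i/(2eD))^{si/(50r)} \leq (i/(2eD))^{7i}$. There are at most $4D$ nodes, and hence at most $(4eD/i)^i \leq (2eD/i)^{2i}$ sets of size $i$. The required probability is thus at most
$$
\sum_{i=1}^{2D} \left( \frac{i}{2eD} \right)^{5i} \leq 2D (2eD)^{-5} \leq n^{-3},
$$
where the first inequality holds because the summands decrease, and the second because $D \geq n-1$.
\end{proof}

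To \emph{flip} a slot lying in $U_1$ or $U_2$ is to move it to the other of these two blocks.

\begin{lemma} \label{lem:correct}
Let $\omega'$ be a nearly balanced and expanding $\cP'$-sketch. Then there is a random set $F$ of slots, containing at most one slot of each token, such that flipping the slots of $F$ yields a balanced $\cP'$-sketch, and any $t$ given slots all belong to $F$ with probability at most $(2\rho)^t$.
\end{lemma}

\begin{proof}
We identify the arcs of $\Gamma$ with their slots. Let $\vol(Z) \leq W$. By~\eqref{eq:degrees}, the numbers of arcs entering and leaving $Z$ differ by at most $\vol(Z)/20$. As $\omega'$ is expanding, each of these numbers is at least $\vol(Z)/40$.

Let each token independently \emph{mark} at most one of its arcs, choosing each with probability $\rho$; this is possible because $r \rho \leq 1$. For every non-empty $Z$ with $\vol(Z) \leq W$ which is connected in the underlying undirected graph, let $B_Z$ be the event that fewer than $\rho \vol(Z)/80$ marked arcs leave $Z$, or fewer than this number enter $Z$. Both counts are sums of independent indicators, one for each token. Hence Chernoff's inequality gives
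$$
\PP(B_Z) \leq 2 \exp(- \rho \vol(Z)/320).
$$
The event $B_Z$ is determined by the choices of the at most $\vol(Z)$ tokens having an arc incident with $Z$. The arcs of one token are incident with at most $r+1$ nodes. By~\eqref{eq:degrees}, a given node lies in at most $(e s^r)^i$ connected sets of size $i$ (see, e.g.,~\cite[Lemma 2.1]{BCKL}), and each such set has volume at least $si/2$. With $\varepsilon = 1/s$, the sum in Lemma~\ref{lem:LLL} is therefore at most
$$
2(r+1) \sum_{i \geq 1} (e s^r)^i \exp\left( - \Big( \frac{\rho}{320} - \frac{2}{s} \Big) \frac{si}{2} \right) \leq \frac{1}{s}.
$$
Condition on no $B_Z$ occurring. Any $t$ given arcs are then all marked with probability at most $(e^{2/s} \rho)^t \leq (2\rho)^t$.

Extend $b$ to the links by zero. Let $Z$ be any set with $\vol(Z) \leq W$. Summing over its connected components, we see that the number of marked arcs leaving $Z$ and the number entering $Z$ are both at least
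$$
\rho \vol(Z)/80 \geq s^{3/4} |Z|/160 \geq s^{2/3} |Z| \geq |b(Z)|.
$$
Since $b$ sums to zero, passing to the complement shows that at least $|b(Z)|$ marked arcs leave $Z$ also when $\vol(Z) > W$. By Lemma~\ref{lem:flow}, there is a set $F$ of marked arcs in which the out-degree minus the in-degree is $b(j)$ at every colour $j$ and zero at every link.

Flip the slots of $F$, noting that they belong to distinct tokens. The flips at a link $\nu$ change equally many tokens from type $\nu + U_1$ to type $\nu + U_2$ as in the opposite direction. Hence the number of tokens of every type is preserved. The number of slots of colour $j$ in $U_1$ decreases by $b(j)$, and so becomes $|V_j \cap U_1|$. Its number of slots in $U_2$ is then $|V_j \cap U_2|$, and the other blocks are unaffected. The new sketch is thus balanced.
\end{proof}

Iterating these lemmas gives the sketch we need.

\begin{proposition} \label{prop:sketch}
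Let $n \geq s_0$. There is a partition $\cP$ refining $\cP_0$, with all block sizes between $s_0/3$ and $s_0$, such that every cover admits a random balanced $\cP$-sketch which is defined and diffuse on an event of probability at least $1 - n^{-2}$.
\end{proposition}

\begin{proof}
Starting from $\cP_0$, halve a largest block as above for as long as its size is at least $s_0$. This gives a deterministic sequence $\cP_0, \cP_1, \ldots, \cP_M = \cP$. The final blocks have the required sizes, and $M \leq 3|V|/s_0 \leq n$.

For a block $B$ occurring in this sequence, put $w(B) = \exp(6 \sum_U |U|^{-1/4})$, where the sum is over the blocks $U$ of the sequence which strictly contain $B$. These blocks form a chain whose sizes are at least $s_0$ and grow by a factor of at least $3/2$ at each step. Hence every pattern $p = (B_1, \ldots, B_r)$ satisfies
\begin{equation} \label{eq:weight}
w(p) := w(B_1) \cdots w(B_r) \leq \exp\big(66 \, r s_0^{-1/4}\big) \leq 1.01.
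\end{equation}
We construct, by induction on $\ell$, an event $\cS_\ell$ of probability at least $1 - \ell n^{-3}$ and a balanced $\cP_\ell$-sketch $\omega_\ell$ defined on it, such that
\begin{equation} \label{eq:invariant}
\PP\big(\cS_\ell \text{ holds and } \omega_\ell(x) = p_x \text{ for all } x \in T \big) \leq \prod_{x \in T} w(p_x) \pi(p_x)
\end{equation}
for all sets $T$ and all $\cP_\ell$-patterns $p_x$. By~\eqref{eq:weight}, the case $\ell = M$ proves the proposition.

All edges have the same $\cP_0$-type. Giving the tokens independent $\cP_0$-patterns with distribution $\pi$ therefore yields a sketch. It is balanced by the definition of a cover, and it satisfies~\eqref{eq:invariant} with $\cS_0$ the sure event.

For the induction step, use the notation of the preceding lemmas for the passage from $\cP_\ell$ to $\cP_{\ell+1}$. On $\cS_\ell$, apply Lemma~\ref{lem:refine} to $\omega_\ell$, obtaining $\omega'$. Since $w(p) = w(\bar p) e^{6 \rho a(p)}$, we have
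\begin{equation} \label{eq:middle}
\PP\big(\cS_\ell \text{ holds and } \omega'(x) = p_x \text{ for all } x \in T \big) \leq \prod_{x \in T} e^{-4 \rho a(p_x)} w(p_x) \pi(p_x).
\end{equation}
In particular, $\omega'$ is diffuse on $\cS_\ell$. Let $\cS_{\ell+1}$ be the event that $\cS_\ell$ holds and $\omega'$ is expanding. Lemma~\ref{lem:expand} gives $\PP(\cS_{\ell+1}) \geq \PP(\cS_\ell) - n^{-3}$. On $\cS_{\ell+1}$, let $\omega_{\ell+1}$ be the balanced sketch supplied by Lemma~\ref{lem:correct}.

It remains to verify~\eqref{eq:invariant}. If a pattern $p$ has $a_1$ entries $U_1$ and $a_2$ entries $U_2$, then
$$
\pi(p) = \pi(\bar p) \, \frac{(|U_1|)_{a_1} (|U_2|)_{a_2}}{(s)_{a_1+a_2}} .
$$
Thus one flip multiplies $\pi(p)$ by at most $2$, and it changes neither $w(p)$ nor $a(p)$. If $\omega_{\ell+1}(x) = p_x$, then either $\omega'(x) = p_x$, or $\omega'(x)$ is one of the $a(p_x)$ patterns differing from $p_x$ by one flip and the corresponding slot lies in $F$. Sum over these possibilities for all $x \in T$, using~\eqref{eq:middle} and the bound of Lemma~\ref{lem:correct}, which holds conditionally on $\omega'$. The probability in~\eqref{eq:invariant} for $\ell + 1$ is then at most
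$$
\prod_{x \in T} e^{-4 \rho a(p_x)} w(p_x) \pi(p_x) \big(1 + 4 \rho a(p_x)\big) \leq \prod_{x \in T} w(p_x) \pi(p_x),
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:spread}]
We prove the theorem with $C_0 = A + 2$. If $n < s_0$, then $q \leq |E| \leq n^r \leq r^{Ar}$, and any fixed optimal colouring will do. Assume that $n \geq s_0$.

We first find a cover with $q = \chi'(H)$ sets. In the partite case, $q = D$ and we take $V_j = V$ for every $j$. For $H = K_n^{(r)}$, put $h = \lfloor n/r \rfloor$. Since $0 \leq qh - |E| < h \leq q$, there are $m_1, \ldots, m_q \in \{h-1, h\}$ with sum $|E|$. Write out the sequence $1, \ldots, n$ a total of $D$ times, and cut the result into consecutive intervals of lengths $r m_1, \ldots, r m_q$. These lengths lie between $n - 2r$ and $n$, so the intervals form a cover. In both cases $|V_j| \geq |V|/2$ for every $j$, and hence $q \leq 2D$.

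Take the sketch given by Proposition~\ref{prop:sketch}, condition on the event on which it is defined, and let $c$ be the proper colouring obtained from it by Lemma~\ref{lem:complete}. Let $f_1, \ldots, f_t$ be distinct edges, where $t \geq 1$, and let $\tau_i$ be the $\cP$-type of $f_i$. If $c(f_i) = j_i$ for every $i$, then there are distinct tokens $x_1, \ldots, x_t$ such that $x_i$ has colour $j_i$ and type $\tau_i$. There are at most $|E|/D$ choices for each $x_i$, and the patterns of type $\tau_i$ have total $\pi$-measure $|E_{\tau_i}|/|E| \leq s_0^r/|E|$. The conditioning costs a factor of at most $2$. Therefore
$$
\PP\big(c(f_i) = j_i \text{ for all } i\big) \leq 2 \left( \frac{1.01 \, s_0^r}{D} \right)^t \leq \left( \frac{5 \, r^{Ar}}{q} \right)^t \leq \left( \frac{r^{C_0 r}}{q} \right)^t ,
$$
which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lists}]
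Let $q = \chi'(H)$, and choose disjoint sets $I_1, \ldots, I_q \subseteq [m]$, each of size $\lfloor m/q \rfloor \geq m/(2q)$. Take the colouring $c$ of Theorem~\ref{th:spread}, and give every edge $f$ an independent, uniformly random colour from $I_{c(f)}$. The new colouring is proper and $(2 r^{C_0 r}/m)$-spread. Since $n \leq |E| \leq n^r$, Theorem~\ref{th:FKNP} applies whenever $k \geq 2K r^{C_0 r + 1} \log n$. This holds if $C$ is sufficiently large.
\end{proof}

\section{Decomposing into Hamilton cycles} \label{sec:hamilton}

To prove Theorem~\ref{th:hamilton}, we replace Lemma~\ref{lem:complete} with the following theorem of Hilton. Its only additional requirement is connectivity, which will follow from diffuseness.

\begin{theorem}[\cite{Hilton}] \label{th:Hilton}
Let $n$ be even and let $\mathcal{Q}$ be a partition of the vertices of $K_{n+1}$. Let $G$ be the multigraph on $\mathcal{Q}$ with $\binom{|B|}{2}$ loops at each block $B$ and $|B||B'|$ edges between any distinct blocks $B$ and $B'$. Suppose that the edges of $G$ are coloured with $n/2$ colours so that every colour class is connected and has degree $2|B|$ at every block $B$, where loops count twice. Then this coloured multigraph is obtained from a Hamilton decomposition of $K_{n+1}$ by identifying the vertices of each block.
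\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:hamilton}]
Let the vertex set of $K_{n+1}$ be $V \cup \{v_0\}$, and let $H$ be the complete graph on $V$. Here $r = 2$, so $s_0$ is a large absolute constant. Choose a uniformly random ordered partition $(Q_1, \ldots, Q_{n/2})$ of $V$ into pairs. The sets $V_{2j-1} = V$ and $V_{2j} = V \setminus Q_j$, for $j \in [n/2]$, form a cover. Given the pairs, take the random $\cP$-sketch of Proposition~\ref{prop:sketch}, and regard its tokens as the edges of a multigraph on $\cP$. Recall that $\cP$ does not depend on the pairs.

We first show that a.a.s.\ the sketch is defined and all odd-numbered colours are connected. If such a colour is disconnected, then there is a union $S$ of blocks, of size $\sigma$ with $s_0/3 \leq \sigma \leq n/2$, such that $\sigma/2$ of the $n/2$ tokens of this colour have both slots inside $S$. Apply Claim~\ref{cl:tail} with $\mu = 1.01 \sigma^2/(2n)$ and $\lambda = n/\sigma$. For a given colour and a given $S$, the probability of this event is at most
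$$
\exp\left( \frac{\sigma}{2} \Big( 1.01 \big(1 - \frac{\sigma}{n}\big) - \log \frac{n}{\sigma} \Big) \right) \leq \left( \frac{\sigma}{n} \right)^{\sigma/8},
$$
since $1.01(1-y) \leq \frac34 \log (1/y)$ for $0 < y \leq 1/2$. The set $S$ consists of at most $3\sigma/s_0$ of the at most $3n/s_0$ blocks, so there are at most $(en/\sigma)^{3\sigma/s_0} \leq (n/\sigma)^{\sigma/16}$ choices for it. The total failure probability is therefore at most
$$
n^{-2} + n \sum_{s_0/3 \leq \sigma \leq n/2} (\sigma/n)^{\sigma/16} = o(1).
$$

Condition on success, and merge colours $2j-1$ and $2j$ into a single colour $j$. Add the block $\{v_0\}$, and for each $u \in Q_j$ join it to the block of $u$ by an edge of colour $j$. Colour $j$ is now connected. Its degree is $2$ at $\{v_0\}$, and $|B| + |B \setminus Q_j| + |B \cap Q_j| = 2|B|$ at every $B \in \cP$. There are $|B|$ edges between $\{v_0\}$ and $B$, and the other multiplicities are correct by the definition of a sketch. Hence Theorem~\ref{th:Hilton} yields a random Hamilton decomposition $c$ of $K_{n+1}$.

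Finally, prescribe the colours of $t_1$ edges at $v_0$ and of $t_2$ edges inside $V$. If $c(v_0 v_i) = j_i$ for every $i \leq t_1$, then there are distinct vertices $u_i \in Q_{j_i}$ with $u_i$ in the block of $v_i$. Before the conditioning, such vertices exist with probability at most $(2 s_0)^{t_1}/(n)_{t_1} \leq (2e s_0/n)^{t_1}$. The other $t_2$ prescriptions require distinct tokens of given types, each chosen among at most $n$ tokens. Given the pairs, diffuseness bounds the probability of this by
$$
\left( 1.01 \, n s_0^2 \Big/ \binom{n}{2} \right)^{t_2} \leq \left( \frac{3 s_0^2}{n} \right)^{t_2}.
$$
The conditioning costs a factor of at most $2$, so $c$ is $(6 s_0^2/n)$-spread. Theorem~\ref{th:FKNP} completes the proof.
\end{proof}

\end{document}
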